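\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hZ}{\widehat{Z}}

\begin{document}

\title{An elementary proof of unique factorisation\\ for quantum semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Launois and Lenagan that $O_q(G)$ is a
noetherian unique factorisation domain. The proof needs no prior knowledge of the
prime ideals of $O_q(G)$, and it works whenever $q$ is not a root of unity.
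\end{abstract}

\section*{Introduction}

We fix a connected, simply connected, semisimple algebraic group $G$ over $\comp$
and a nonzero complex number $q$ which is not a root of unity.

Call a nonzero element $f$ of a noetherian domain $A$ \emph{prime} if $fA=Af$ and
$A/fA$ is a domain. Following Chatters and Jordan, \cite{ch,cj}, one says that $A$
is a \emph{noetherian UFD} if each nonzero prime ideal contains a prime element.
Every height one prime ideal is then completely prime and generated by a normal
element.

Launois and Lenagan, \cite{ll}, proved that $O_q(G)$ is a noetherian UFD when $q$
is transcendental. Their proof rests on Joseph's classification of the
torus-invariant primes of $O_q(G)$ and his theorem that all primes are completely
prime, \cite{josephjalgebra,josephbook}. It also uses his generating sets for the
invariant primes, \cite{josephcras}, a computation with Demazure modules, and the
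stratification theory of Goodearl and Letzter. Recent work still appeals to
Joseph's theory to see that the relevant quantum minors are prime, see
\cite[Lemma 6.1]{qy}.

In this note we prove the theorem without any of these tools. We rely on the
textbook fact that $O_q(G)$ is a noetherian domain, on the finite dimensional
representation theory of $U_q(\g)$, and on general facts about localisation. The
main idea is to let the Chevalley generators act on certain central fractions
$z_i=a_ib_i^{-1}$, where $a_i$ and $b_i$ are the minors just mentioned. The
generator $F_i$ behaves like a $q$-derivative with respect to $z_i$. This embeds
$O_q(G)$ in an ordinary polynomial ring $D_i[z_i]$ over a division ring, and $a_i$
is prime because it generates the kernel of evaluation at $z_i=0$. Further, on
applying $F_i$ to the identity $z_ix=xz_i$, one finds that $F_i$ acts as a twisted
commutator. The same holds for $E_i$, and this leaves no room for proper nonzero
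graded ideals once the $a_i$ and $b_i$ are inverted.

We keep from \cite{ll} the plan of inverting these elements and then descending by
Nagata's argument, whose noncommutative form is due to Launois, Lenagan and Rigal,
\cite{llr}. The fractions $z_i$ and the graded simplicity of the localisation are
known from the work of Joseph and of Hodges, Levasseur and Toro,
\cite{josephbook,hlt}; see also Yakimov, \cite{yak}. Relating the action of
$U_q(\g)$ to commutators with matrix coefficients is also a theme of Joseph's
work. Our contribution is the direct route to these facts and to the theorem.

\section{The algebras $U_q(\g)$ and $O_q(G)$}

The material in this section is standard. We include short proofs in order to fix
the exact forms that we need.

\subsection{The quantised enveloping algebra and its modules}

Let $\g$ be the Lie algebra of $G$, with simple roots $\alpha_1,\dots,\alpha_n$,
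fundamental weights $\varpi_1,\dots,\varpi_n$, weight lattice
$P=\bigoplus_i\mathbb{Z}\varpi_i$ and Weyl group $W$. Let $w_0$ be the longest
element of $W$. Short roots satisfy $(\alpha,\alpha)=2$, and
$q_i:=q^{(\alpha_i,\alpha_i)/2}$. We write $U$ for the Hopf algebra $U_q(\g)$ of
\cite{bg,jantzen}. It has generators $E_i,F_i,K_i^{\pm1}$ and comultiplication
$$\Delta(K_i)=K_i\otimes K_i,\qquad \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.$$
The $E_i$ generate a subalgebra $U^+$, and the $F_i$ a subalgebra $U^-$.

A vector $v$ in a $U$-module has weight $\mu\in P$ if $K_iv=q^{(\mu,\alpha_i)}v$
for all $i$. As $q$ is not a root of unity, distinct weights give distinct systems
of eigenvalues. For dominant $\lambda$, let $V(\lambda)$ be the finite dimensional
simple module with highest weight $\lambda$; its lowest weight is $w_0\lambda$.

\begin{lemma}\label{finite}
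Let $y$ be a weight vector in a $U$-module. If $U^+y$ is finite dimensional and
$y$ is killed by a power of each $F_i$, then $Uy$ is finite dimensional. The same
is true with $U^-$ and $E_i$ in place of $U^+$ and $F_i$.
\end{lemma}

\begin{proof}
This is the argument of \cite[5.7--5.9]{jantzen}. In the first case, $y$ is also
killed by a power of each $E_i$, since $U^+y$ has finitely many weights. The
defining relations of $U$ give $F_i^{m+3}u\in UF_i^{m}$ and
$E_i^{m+3}u\in UE_i^{m}$ for every generator $u$ and every $m\geq0$. Hence $E_i$
and $F_i$ act locally nilpotently on $Uy$. By the representation theory of
$U_{q_i}(\mathfrak{sl}_2)$, the set of weights of $Uy$ is therefore $W$-stable.
On the other hand, $Uy=U^-U^+y$ has finite dimensional weight spaces and only
finitely many dominant weights. So it is finite dimensional. The second case is
symmetric.
\end{proof}

\subsection{The quantised coordinate ring and some normal elements}

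For $v\in V(\lambda)$ and $\xi\in V(\lambda)^*$, let $c_{\xi,v}$ be the linear
form $u\mapsto\xi(uv)$ on $U$. These forms span the Hopf algebra $A:=O_q(G)$,
which is a noetherian domain, \cite[Theorems I.8.9 and I.8.18]{bg}. We denote its
division ring of fractions by $Q$.

Say that a nonzero $\xi\in V(\lambda)^*$ is \emph{supported at} $\nu$ if it
vanishes on all weight spaces other than $V(\lambda)_\nu$. For $1\leq i\leq n$,
choose elements as follows:
\begin{itemize}
\item $a_i:=c_{\xi,v}$, where $v\in V(\varpi_i)$ is a highest weight vector and
$\xi$ is supported at the lowest weight $w_0\varpi_i$;
\item $b_i:=c_{\xi,v}$, where $v\in V(-w_0\varpi_i)$ is a lowest weight vector, of
weight $-\varpi_i$, and $\xi$ is supported at the highest weight $-w_0\varpi_i$.
\end{itemize}
They are nonzero because the modules are simple. The next lemma records the usual
commutation rules for these elements; compare \cite[Corollary 9.1.4]{josephbook}.

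\begin{lemma}\label{normal}
The elements $a_i$ and $b_i$ are normal in $A$, and
$z_i:=a_ib_i^{-1}=b_i^{-1}a_i$ is central in $Q$.
\end{lemma}

\begin{proof}
Fix a logarithm of $q$, so as to define its rational powers. For $M=V(\lambda)$
and $M'=V(\lambda')$, the $R$-matrix, \cite[Theorem 7.3]{jantzen}, is a module
isomorphism $\beta:M\otimes M'\to M'\otimes M$ such that
$$\beta(v\otimes v')\in q^{-(\mu,\mu')}\,v'\otimes v+
\sum_{\gamma>0}M'_{\mu'-\gamma}\otimes M_{\mu+\gamma}
\qquad(v\in M_\mu,\ v'\in M'_{\mu'}).$$
Let $\xi\in M^*$ and $\xi'\in(M')^*$ be supported at $\nu$ and $\nu'$. As $\beta$
is $U$-linear, we have
$c_{\xi'\otimes\xi,\,\beta(v\otimes v')}=c_{(\xi'\otimes\xi)\circ\beta,\,v\otimes v'}$.
If $(\xi,v)$ is the pair defining $a_i$, or $(\xi',v')$ is the pair defining
$b_i$, then the terms with $\gamma>0$ contribute to neither side, and so
$$q^{-(\mu,\mu')}c_{\xi',v'}\,c_{\xi,v}=q^{-(\nu,\nu')}c_{\xi,v}\,c_{\xi',v'}.$$
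Thus, for any $x=c_{\xi,v}$ with $v$ of weight $\mu$ and $\xi$ supported at $\nu$,
we get $xa_i=q^ea_ix$ and $xb_i=q^eb_ix$ with the same exponent
$e=(\varpi_i,\mu)-(w_0\varpi_i,\nu)$. Such elements $x$ span $A$.
\end{proof}

\subsection{The action of $U$ on fractions}

The rule $u(c_{\xi,v})=c_{\xi,uv}$ makes $A$ a $U$-module algebra. As a module,
$A$ is a sum of copies of the $V(\lambda)$; in particular, the weight spaces form
a $P$-grading of $A$. Any Hopf algebra action on a noetherian domain extends to
the division ring of fractions, \cite[Theorem 2.2]{svo}; here this amounts to the
quotient rule for skew derivations. So $Q$ is a $U$-module on which the $K_i$ act
by algebra automorphisms, and
\begin{equation}\label{leibniz}
E_i(xy)=E_i(x)y+K_i(x)E_i(y),\qquad F_i(xy)=F_i(x)K_i^{-1}(y)+xF_i(y)
\end{equation}
for all $x,y\in Q$.

For $\xi\neq0$, the map $v\mapsto c_{\xi,v}$ embeds $V(\lambda)$ in $A$. Hence
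$a_i$, $b_i$ and $z_i$ have weights $\varpi_i$, $-\varpi_i$ and $2\varpi_i$, so
that $K_i(z_i)=q_i^2z_i$, and
\begin{equation}\label{extremal}
\begin{array}{llll}
E_j(a_i)=0\mbox{ for all }j,\quad & F_j(a_i)=0\mbox{ for }j\neq i,\quad &
F_i(a_i)\neq0,\quad & F_i^2(a_i)=0,\\[2pt]
F_j(b_i)=0\mbox{ for all }j, & E_j(b_i)=0\mbox{ for }j\neq i, &
E_i(b_i)\neq0, & E_i^2(b_i)=0.
\end{array}
\end{equation}

The first part of the following lemma is a familiar fact about Hopf modules, see
\cite[Chapter IV]{sweedler}.

\begin{lemma}\label{hopf}
\begin{enumerate}
\item The only nonzero $U$-stable right ideal of $A$ is $A$.
\item Every finite dimensional $U$-submodule $M$ of $Q$ is contained in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $I$ be such a right ideal. For $x\in I$ and $u\in U$, the scalar
$\varepsilon(u(x))$ is the value of the linear form $x$ at $u$. So we can choose
$x\in I$ with $\varepsilon(x)=1$. Write $\Delta(x)=\sum x_k\otimes y_k$ with the
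$y_k$ linearly independent. Since $u(x)=\sum y_k(u)x_k$ for all $u\in U$, each
$x_k$ lies in $Ux\subseteq I$. The antipode axiom now gives
$1=\sum x_kS(y_k)\in I$.

2. The right ideal $I:=\{x\in A\mid Mx\subseteq A\}$ is nonzero, because a basis
of $M$ has a common denominator. It is stable under the automorphisms
$K_i^{\pm1}$. For $m\in M$ and $x\in I$, the elements
$$K_i(m)E_i(x)=E_i(mx)-E_i(m)x\quad\mbox{and}\quad
mF_i(x)=F_i(mx)-F_i(m)K_i^{-1}(x)$$
lie in $A$. Hence $I$ is $U$-stable, and $1\in I$ by the first part.
\end{proof}

\section{Unique factorisation holds in $O_q(G)$}

Let $T\subseteq Q$ be the noetherian domain obtained from $A$ by inverting the
normal elements $a_i$ and $b_i$. It is graded by its weight spaces. The $z_i$ have
linearly independent weights, so $Z:=\comp[z_1^{\pm1},\dots,z_n^{\pm1}]$ is a
central Laurent polynomial subring of $T$. The proof has three steps.
\begin{enumerate}
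\item We embed $A$ in polynomial rings over division rings, and deduce that the
$a_i$ and $b_i$ are prime.
\item We show that nonzero ideals of $T$ contain nonzero elements of $Z$, and that
irreducible elements of $Z$ are prime in $T$.
\item We clear denominators to return from $T$ to $A$.
\end{enumerate}

\subsection{The elements $a_i$ and $b_i$ are prime}

Set $D_i:=\{x\in Q\mid F_i(x)=0\}$ and $D_i':=\{x\in Q\mid E_i(x)=0\}$. By
(\ref{leibniz}), these are division subrings of $Q$, the map $F_i$ is left
$D_i$-linear, and $E_i$ is right $D_i'$-linear. We now adapt the classical slice
argument for locally nilpotent derivations; see \cite{bs,bgr} for other
noncommutative versions. What helps here is that the slice is central.

\begin{lemma}\label{slice}
The elements of $Q$ that are killed by a power of $F_i$ form a polynomial ring
$D_i[z_i]$ in the central variable $z_i$. Those killed by a power of $E_i$ form a
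polynomial ring $D_i'[z_i^{-1}]$. In particular, both rings contain $A$.
\end{lemma}

\begin{proof}
By (\ref{extremal}), the element $F_i(z_i)=b_i^{-1}F_i(a_i)$ is nonzero and lies
in $D_i$. For $m\geq1$, (\ref{leibniz}) gives
$$F_i(z_i^m)=\left(1+q_i^{-2}+\dots+q_i^{-2(m-1)}\right)F_i(z_i)\,z_i^{m-1}.$$
The scalar is nonzero, so $F_i^m$ maps $D_iz_i^m$ bijectively onto $D_i$, while it
kills $D_iz_i^k$ for $0\leq k<m$. Hence the sum $\sum_{m\geq0}D_iz_i^m$ is direct,
and each of its elements is killed by a power of $F_i$. Conversely, if
$F_i^{m+1}(y)=0$, then $F_i^m(y-dz_i^m)=0$ for some $d\in D_i$, and
$y\in D_i[z_i]$ by induction on $m$.

For $E_i$, argue in the same way with the nonzero element
$E_i(z_i^{-1})=E_i(b_i)a_i^{-1}$ of $D_i'$. The displayed formula holds with $E_i$
and $z_i^{-1}$ in place of $F_i$ and $z_i$.
\end{proof}

\begin{proposition}\label{prime}
For each $i$, the elements $a_i$ and $b_i$ are prime in $A$.
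\end{proposition}

\begin{proof}
Let $J$ be the kernel of the homomorphism $A\subseteq D_i[z_i]\to D_i$ given by
$z_i\mapsto0$. Then $A/J$ is a domain, and $a_i=b_iz_i\in J$ since $b_i\in D_i$.
We show that $J\subseteq a_iA$.

Each $K_j$ preserves $D_i$ and rescales $z_i$, so $J$ is spanned by weight
vectors. Let $x\in J$ be a weight vector, and consider the weight vector
$y:=a_i^{-1}x$ of $Q$. As $y=b_i^{-1}z_i^{-1}x\in D_i[z_i]$, a power of $F_i$
kills $y$. The $F_j$ with $j\neq i$ and all the $E_j$ kill $a_i^{-1}$, so by
(\ref{leibniz}) they commute with left multiplication by $a_i^{-1}$ up to nonzero
scalars. Consequently, $y$ is killed by a power of every $F_j$, and
$U^+y=a_i^{-1}(U^+x)$ is finite dimensional. By Lemma~\ref{finite}, $Uy$ is finite
dimensional, and so $y\in A$ by Lemma~\ref{hopf}(2). Thus $J=a_iA$.

For $b_i=a_iz_i^{-1}$, use the homomorphism $A\subseteq D_i'[z_i^{-1}]\to D_i'$
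given by $z_i^{-1}\mapsto0$, set $y:=b_i^{-1}x$, and exchange the roles of the
$E_j$ and the $F_j$.
\end{proof}

\subsection{The ideals of $T$ are controlled by $Z$}

\begin{proposition}\label{gradedsimple}
The only nonzero graded ideal of $T$ is $T$.
\end{proposition}

\begin{proof}
Let $x\in T$. Apply $F_i$ to $z_ix=xz_i$, and $E_i$ to $z_i^{-1}x=xz_i^{-1}$. By
(\ref{leibniz}), we obtain
\begin{align*}
(1-q_i^{-2})\,z_i\,F_i(x)&=x\,F_i(z_i)-F_i(z_i)\,K_i^{-1}(x),\\
(1-q_i^{-2})\,z_i^{-1}E_i(x)&=E_i(z_i^{-1})\,x-K_i(x)\,E_i(z_i^{-1}).
\end{align*}
Here $F_i(z_i)=b_i^{-1}F_i(a_i)$ and $E_i(z_i^{-1})=E_i(b_i)a_i^{-1}$ lie in $T$,
and $z_i$ is a unit of $T$. A graded ideal $I$ of $T$ is stable under the
$K_i^{\pm1}$, so these formulae show that it is $U$-stable. If $I\neq0$, then
$I\cap A$ is a nonzero $U$-stable ideal of $A$, and $1\in I$ by
Lemma~\ref{hopf}(1).
\end{proof}

To handle arbitrary ideals, we adjoin square roots of the $z_i$, which will be
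central units whose degrees form a basis of $P$. With central variables $t_i$, set
$$\hT:=T[t_1,\dots,t_n]/\langle t_1^2-z_1,\dots,t_n^2-z_n\rangle
=\bigoplus_{e\in\{0,1\}^n}Tt^e,$$
where $t^e:=t_1^{e_1}\cdots t_n^{e_n}$. Extend the grading of $T$ by giving $t_i$
degree $\varpi_i$. Let $R$ be the degree zero part of $\hT$, and let
$\hZ:=\comp[t_1^{\pm1},\dots,t_n^{\pm1}]=\bigoplus_eZt^e$. Each element of $P$ is
the degree of exactly one Laurent monomial in the $t_i$, and therefore
\begin{equation}\label{tensor}
T\otimes_Z\hZ=\hT=R\otimes_\comp\hZ.
\end{equation}

\begin{lemma}\label{centralsimple}
The ring $R$ is a simple domain with centre $\comp$.
\end{lemma}

\begin{proof}
For $0\leq k\leq n$, let $Q_k=\bigoplus_{e\in\{0,1\}^k}Qt^e$ be the ring obtained
by adjoining $t_1,\dots,t_k$ to $Q$ in the same way. We show by induction that
$Q_k$ is a domain, starting from $Q_0=Q$. By (\ref{extremal}), we have
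$z_j\in D_k$ for $j<k$. So $B:=\bigoplus_{e\in\{0,1\}^{k-1}}D_kt^e$ is a subring
of $Q_{k-1}$, and hence a domain. By Lemma~\ref{slice}, the subring
$\bigoplus_{e\in\{0,1\}^k}D_k[z_k]t^e$ of $Q_k$ is the polynomial ring $B[t_k]$.
It is thus a domain, and it contains $\bigoplus_eAt^e$. Given nonzero
$x,y\in Q_k$, choose nonzero $r,s\in A$ such that $rx$ and $ys$ lie in
$\bigoplus_eAt^e$. Then $rxys\neq0$, so $xy\neq0$. This completes the induction.
In particular, the subrings $R\subseteq\hT$ of $Q_n$ are domains.

Next, let $I$ be an ideal of $R$ and let $0\neq x\in I$. Since $\hT$ is a
noetherian left $T$-module, there is a relation $x^m=c_{m-1}x^{m-1}+\dots+c_0$
with all $c_j\in T$. If $m$ is minimal then $c_0\neq0$, as $\hT$ is a domain. So
the graded ideal $T\cap(I\otimes\hZ)$ of $T$ is nonzero. It contains $1$ by
Proposition~\ref{gradedsimple}, whence $I=R$.

Finally, the centre of the simple ring $R$ is a field of at most countable
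dimension over $\comp$, so it equals $\comp$.
\end{proof}

\begin{corollary}\label{control}
\begin{enumerate}
\item If $I$ is a nonzero ideal of $T$, then $I\cap Z\neq0$.
\item If $p$ is an irreducible element of $Z$, then $T/pT$ is a domain.
\end{enumerate}
\end{corollary}

\begin{proof}
1. We use the standard argument for central simple algebras. In the ideal
$\bigoplus_eIt^e$ of $\hT=R\otimes\hZ$, choose a nonzero element
$x=\sum_{k=1}^mr_k\otimes f_k$ with $m$ minimal. The $f_k$ are linearly
independent and $R$ is simple, so we may assume that $r_1=1$. For $r\in R$, the
element $rx-xr$ has a shorter expression, so it is zero. Hence all the $r_k$ are
central, and $x\in\hZ=\bigoplus_eZt^e$. The coefficients of the $t^e$ in $x$
therefore lie in $I\cap Z$, and one of them is nonzero.

2. As $\hZ$ is integral over $Z$, it has a prime ideal $\p$ with $\p\cap Z=pZ$.
The $Z$-module $T$ is free: take bases of the weight spaces $T_\mu$, where $\mu$
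runs through representatives of $P/2P$. So, by (\ref{tensor}), the nonzero ring
$T/pT=T\otimes_Z(Z/pZ)$ embeds in
$$T\otimes_Z(\hZ/\p)=R\otimes_\comp(\hZ/\p).$$
Regard the elements of this ring as $R$-valued functions on the irreducible
variety defined by $\p$. Each nonzero element is nonzero on a nonempty open set.
Two such sets meet and $R$ is a domain, so the product of two nonzero elements is
nonzero.
\end{proof}

\subsection{Factoriality descends from $T$ to $O_q(G)$}

It remains to apply Nagata's argument, as in \cite[Section 1]{llr}. We give it in
full.

\begin{theorem}\label{main}
Let $G$ be a connected, simply connected, complex semisimple group, and suppose
that $q\in\comp\setminus\{0\}$ is not a root of unity. Then $A=O_q(G)$ is a
noetherian UFD.
\end{theorem}

\begin{proof}
Let $I$ be a nonzero prime ideal of $A$. We must find a prime element in $I$. By
Proposition~\ref{prime}, we may assume that $I$ contains no member of
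$\Sigma:=\{a_1,b_1,\dots,a_n,b_n\}$. As these elements are normal, $I$ contains no
product of them. By the usual correspondence of primes under localisation of a
noetherian ring, \cite[Theorem 10.20]{gw}, $IT$ is a prime ideal of $T$ and
$IT\cap A=I$. The prime ideal $IT\cap Z$ of $Z$ is nonzero by
Corollary~\ref{control}(1), so it contains an irreducible element $p$ of $Z$.

Let $\Gamma$ be the group of units of $T$ generated by $\Sigma$. The set
$A\cap p\Gamma$ is nonempty; choose $f$ in it with $fA$ maximal. Then $f\in I$ and
$fT=pT$. Also $fA=Af$, because $p$ is central and $\Gamma$ normalises $A$.
Moreover, $f\notin As$ for all $s\in\Sigma$. Otherwise $fs^{-1}$ would lie in
$A\cap p\Gamma$ and would generate a larger ideal, since $s$ is not a unit of $A$.

We claim that $A\cap fT=fA$. Let $y\in T$ with $fy\in A$, and choose
$s_1,\dots,s_m\in\Sigma$, with $m$ minimal, such that $x:=ys_1\cdots s_m\in A$. If
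$m\geq1$, then $fx\in As_m$. Since $s_m$ is prime and $f\notin As_m$, we get
$x\in As_m$. Cancelling $s_m$ contradicts the minimality of $m$. Hence $y\in A$,
as claimed.

Thus $A/fA$ embeds in $T/pT$, which is a domain by Corollary~\ref{control}(2). So
$f$ is a prime element of $A$ that lies in $I$.
\end{proof}

A transcendental number is not a root of unity, so Theorem~\ref{main} contains the
main theorem of \cite{ll}.

\end{document}
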